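\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\rand}{{\rm rand}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Err}{\mathcal{E}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\title[A short proof of the Saksman--Webb theorem]{The zeta function on the critical line\\ and multiplicative chaos:\\ a short proof of the Saksman--Webb theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
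Saksman and Webb showed that random vertical shifts of the Riemann zeta function on the critical line converge in law to a random generalized function, and that the limit is a smooth zero-free function times a complex Gaussian multiplicative chaos. We give a short, self-contained proof of both statements. The convergence follows from orthogonality and Plancherel's theorem, with no asymptotic formula for a moment of the zeta function. For the factorization, we read the random phases and the Gaussian variables off one planar Brownian motion and sum by parts. This needs no information on the distribution of primes, and it shows that the smooth factor continues analytically to the half-plane $\Re s>1/4$.
\end{abstract}

\maketitle

{\hypersetup{linkcolor=black}
\tableofcontents}

\section{Introduction}\label{se:intro}

This article concerns the behavior of the Riemann zeta function in a window of fixed size around a random point high on the critical line. A theorem of Saksman and Webb \cite[Theorem 1.1]{SW}, restated below as Theorem \ref{th:main}, says that the zeta function in such a window has a limit in law as a generalized function, and describes the limit through Gaussian multiplicative chaos. Our aim is to prove this theorem in full by a much shorter argument. We begin with some background.

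To the right of the critical line, limit theorems go back to Bohr and Jessen \cite{BJ} for the value at one point, and to Bagchi \cite{Bagchi} for the zeta function as an analytic function. The limit there is a random Euler product. On the line itself, Selberg's central limit theorem \cite{Selberg} shows that the value at one point has to be rescaled. Fyodorov, Hiary and Keating \cite{FHK} proposed that $\log\zeta$ should be compared with a log-correlated field, and exponentials of such fields are the subject of Kahane's theory of multiplicative chaos \cite{Kahane}. The Saksman--Webb theorem makes this link precise for $\zeta$ itself.

The proof in \cite{SW} has two substantial ingredients. The first is an asymptotic formula of Ingham's type \cite{Ingham} for the shifted second moment of $\zeta$, with control in the shifts. It is derived from the functional equation, growth bounds for $\zeta$ and estimates for divisor sums. The second is a coupling of the random Euler product with a Gaussian field. There the primes are split into blocks, the frequencies in each block are frozen, and a quantitative central limit theorem is applied block by block. The freezing error is controlled by the prime number theorem with an error term.

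The closest later works that we know of are the following. Vihko \cite{Vihko} obtains the same limit for $L$-functions of a random Dirichlet character, tested against a fixed function, by working with Dirichlet polynomials. Hu, Kim and Kriechbaum \cite{HKK} develop the block coupling further, so that it covers twisted Euler products. The proof below uses neither moment asymptotics nor blocks, and it relies on no result from these papers or from \cite{SW}.

\subsection{The objects involved and the main theorem}\label{subs:def}

Let $\omega$ be uniformly distributed on $[0,1]$, and set
\[
\mu_T(x):=\zeta(1/2+ix+i\omega T),\qquad x\in\R .
\]
With $\widehat f(\xi)=\int_\R e^{-2\pi i\xi x}f(x)\,dx$, the Sobolev space $W^{\beta,2}(\R)$ has the norm given by $\|f\|_{W^{\beta,2}}^2=\int_\R(1+\xi^2)^\beta|\widehat f(\xi)|^2d\xi$. We fix $\alpha>1/2$, write $w(x):=(1+x^2)^{-1}$, and work in the separable Hilbert space
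\[
H:=\{f\in\mathcal S'(\R): wf\in W^{-\alpha,2}(\R)\},\qquad \|f\|:=\|wf\|_{W^{-\alpha,2}} .
\]
For $f\in H$ and a test function $\phi$ we have
\begin{equation}\label{eq:basic}
\|f\|\le\|wf\|_{L^2(\R)}\qquad\text{and}\qquad |f(\phi)|\le\|f\|\,\|\phi/w\|_{W^{\alpha,2}} .
\end{equation}
We also write $\|f\|_{C^\ell(I)}:=\sum_{j\le\ell}\sup_I|f^{(j)}|$.

The letter $p$ always denotes a prime. Let $(X_p)$ be independent and uniformly distributed on the unit circle. Let $(Z_{p,k})_{p,\,k\ge1}$ be independent standard complex Gaussians, so that $\E|Z_{p,k}|^2=1$ and $\E Z_{p,k}^2=0$. For $\Re s>0$ define
\[
\zeta_{N,\rand}(s):=\prod_{p\le N}\frac1{1-X_pp^{-s}},\qquad
G_N(s):=\sum_{p\le N}\sum_{k\ge1}\frac{Z_{p,k}}{\sqrt k}\,p^{-ks},
\]
and put $\G_N(x):=G_N(1/2+ix)$. The \emph{Gaussian multiplicative chaos} generated by $\G=\lim_N\G_N$ is the limit of the martingale $e^{\G_N}$. No normalizing factor appears, because $\E e^{\G_N(x)}=1$. The existence of these limits is part of the theorem.

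\begin{theorem}[Saksman--Webb]\label{th:main}
Let $\alpha>1/2$.

\smallskip
\noindent{\bf (i)} The functions $\zeta_{N,\rand}(1/2+ix)$ converge in $L^2(\Omega;H)$ to a non-deterministic random tempered distribution $\zeta_\rand(1/2+ix)$. As $T\to\infty$,
\[
(1+x^2)^{-1}\mu_T(x)\stackrel{d}{\longrightarrow}(1+x^2)^{-1}\zeta_\rand(1/2+ix)
\]
in the norm topology of $W^{-\alpha,2}(\R)$.

\smallskip
\noindent{\bf (ii)} The limits $\G:=\lim_N\G_N$ and $\nu:=\lim_Ne^{\G_N}$ exist in $L^2(\Omega;H)$. The field $\G$ is centered and Gaussian, with covariance kernels
\begin{equation}\label{eq:cov}
\E\G(x)\G(y)=0,\qquad \E\G(x)\overline{\G(y)}=\log\zeta(1+i(x-y)).
\end{equation}
The families $(X_p)$ and $(Z_{p,k})$ can be coupled so that almost surely, as generalized functions,
\[
\zeta_\rand(1/2+ix)=g(x)\nu(x).
\]
Here $g$ is a random smooth function on $\R$ without zeros, and
\[
\E\big(\|g\|_{C^\ell(I)}^q+\|1/g\|_{C^\ell(I)}^q\big)<\infty
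\]
for all $q\in\R$, all $\ell\ge0$ and all bounded intervals $I$.
\end{theorem}

The product $g\nu$ is the usual product of a smooth function and a distribution. Since it equals $\zeta_\rand$, it belongs to $H$, and the identity holds in $H$ and in $\mathcal S'(\R)$.

The norm $\|\cdot\|$ decreases as $\alpha$ increases, so \emph{we assume from now on that $1/2<\alpha\le1$}. The limits do not depend on $\alpha$, by \eqref{eq:basic}. Constants implied by $\lesssim$ depend only on $\alpha$, unless a subscript indicates otherwise.

\subsection{Plan of the proof and a further result}\label{subs:outline}

The starting point is that the vectors $e_n(x):=n^{-1/2-ix}$ satisfy $\sum_n\|e_n\|^2<\infty$. Hence $\sum_na_ne_n$ converges in $L^2(\Omega;H)$ for any orthonormal random coefficients $a_n$. This one observation constructs both $\zeta_\rand$ and $\nu$. It also controls $\mu_T$, since the functions $t\mapsto n^{-it}$ with $n\le L$ are orthonormal for a suitable Fej\'er weight. In Section \ref{se:limit} we deduce that $\mu_T$ is close to a Dirichlet polynomial of fixed length, uniformly in $T$, and part (i) follows.

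Part (ii) rests on the next result, which we prove in Section \ref{se:gauss}. For $\Re s>0$ set
\begin{equation}\label{eq:EN}
\Err_N(s):=\sum_{p\le N}\sum_{k\ge1}b_{p,k}\,p^{-ks},\qquad b_{p,k}:=\frac{X_p^k}{k}-\frac{Z_{p,k}}{\sqrt k}.
\end{equation}
Thus $\zeta_{N,\rand}=e^{\Err_N}e^{G_N}$.

\begin{theorem}\label{th:gauss}
There are a coupling of $(X_p)$ and $(Z_{p,k})$ and a random analytic function $\Err$ on $\{\Re s>1/4\}$ such that, for every compact subset $K$ of this half-plane and every $\lambda>0$,
\[
\lim_{N\to\infty}\E\sup_K|\Err_N-\Err|=0\qquad\text{and}\qquad\E\exp\big(\lambda\sup_K|\Err|\big)<\infty .
\]
\end{theorem}

The idea is to couple the \emph{unweighted} partial sums of the $X_p$ and of the $Z_{p,1}$, so that after $n$ terms they differ by about $n^{1/4}$. A Dirichlet series whose coefficient sums grow like $u^{1/4}$ converges for $\Re s>1/4$. The critical line lies inside this half-plane, so Cauchy's estimates control all derivatives at once. In Section \ref{se:chaos} we take $g(x)=e^{\Err(1/2+ix)}$ and finish the proof.

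\subsection{Sources of the ideas and further comments}\label{subs:comments}

The general strategy of truncating, and of factoring the truncated Euler product before passing to the limit, comes from \cite{SW}. Approximation by Dirichlet polynomials is Bagchi's method (see \cite{Kowalski}). On the critical line it appears in \cite{Vihko}, and in a remark in \cite[Section 2]{SW} which still uses Ingham's formula. Lemma \ref{le:mean} is the classical mean value estimate with a classical proof; see \cite[Chapter 7]{Montgomery}. The orthonormality of the coefficients of a Gaussian exponential is familiar from the holomorphic multiplicative chaos of Najnudel, Paquette and Simm \cite{NPS}, and the underlying identity occurs in the random matrix appendices of \cite{SW}.

Our coupling is Skorokhod's embedding \cite{Skorokhod}, in the form of the walk on spheres \cite{Muller}, and the exponent $1/4$ is the one in Strassen's strong approximation \cite{Strassen}. Strong approximation has been applied to random Dirichlet series before; see for example Zhang \cite{Zhang}. Partial summation is used in \cite{HKK} to move a coupling from the critical line to its right. Here we use it to build the coupled field itself. What we add is the combination of these tools in Proposition \ref{pr:approx} and Theorem \ref{th:gauss}, which replace the two long parts of the original proof.

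We do not treat the other results of \cite{SW}, which concern mesoscopic scales, random matrices and real chaos measures.

\section{Convergence of the random shifts: proof of Theorem \ref{th:main}(i)}\label{se:limit}

We first measure the size of the vectors $e_n$, then sum random series in them, and finally compare $\mu_T$ with such a series.

Let $h\in W^{1,2}(\R)$, $n\ge1$ and $a=\frac1{2\pi}\log n$. Since $1+a^2\le2(1+\xi^2)(1+(\xi-a)^2)$ and $\alpha\le1$,
\begin{equation}\label{eq:osc}
\|n^{-ix}h\|_{W^{-\alpha,2}}^2=\int_\R\frac{|\widehat h(\xi)|^2\,d\xi}{(1+(\xi-a)^2)^{\alpha}}\lesssim\frac{\|h\|_{W^{1,2}}^2}{(\log 2n)^{2\alpha}} .
\end{equation}
Taking $h=w$ gives $\|e_n\|^2\lesssim n^{-1}(\log2n)^{-2\alpha}$. As $\alpha>1/2$, we conclude that
\begin{equation}\label{eq:tail}
\sum_{n>M}\|e_n\|^2\lesssim(\log M)^{1-2\alpha},\qquad M\ge2 .
\end{equation}

\begin{lemma}\label{le:series}
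Let $(a_n)$ be complex random variables with $\E|a_n|^2\le1$ and $\E a_m\overline{a_n}=0$ for $m\ne n$. Then $\sum_na_ne_n$ converges unconditionally in $L^2(\Omega;H)$. If $\Lambda\subset\N$ contains all $n\le M$, where $M\ge2$, then
\[
\E\Big\|\sum_{n\ge1}a_ne_n-\sum_{n\in\Lambda}a_ne_n\Big\|^2\lesssim(\log M)^{1-2\alpha}.
\]
\end{lemma}

\begin{proof}
The terms $a_ne_n$ are orthogonal in the Hilbert space $L^2(\Omega;H)$, and their norms are at most $\|e_n\|$. Apply \eqref{eq:tail}.
\end{proof}

Extend $X_p$ to a completely multiplicative function $n\mapsto X_n$. By unique factorization the $X_n$ are orthonormal, so we may define
\[
\zeta_\rand(1/2+i\,\cdot):=\sum_{n\ge1}X_ne_n .
\]
This is not deterministic: its value on a test function $\phi$ has variance $\sum_{n\ge2}|e_n(\phi)|^2$, which is positive for suitable $\phi$. Let $\Lambda_N$ be the set of positive integers with no prime factor above $N$. Expanding the finite Euler product gives the uniformly convergent series $\zeta_{N,\rand}(1/2+i\,\cdot)=\sum_{n\in\Lambda_N}X_ne_n$. By Lemma \ref{le:series}, it tends to $\zeta_\rand$ in $L^2(\Omega;H)$.

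The coefficients $n^{-i\omega T}$ are not orthogonal, but the following substitute is enough.

\begin{lemma}\label{le:mean}
If $L\ge T>0$ and $v_n\in H$, then
\[
\E\Big\|\sum_{n\le L}n^{-i\omega T}v_n\Big\|^2\lesssim\frac LT\sum_{n\le L}\|v_n\|^2 .
\]
\end{lemma}

\begin{proof}
The Fej\'er kernel $\Phi(t)=(1-\cos t)/(\pi t^2)$ is non-negative, is bounded below on $[0,1]$ by a positive constant, and satisfies $\int_\R\Phi(t)e^{iut}dt=\max(1-|u|,0)$. Distinct $m,n\le L$ satisfy $|\log(m/n)|\ge1/L$. The functions $n^{-it}$, $n\le L$, are therefore orthonormal for the measure $\Phi(t/L)\,dt/L$, and
\[
\frac1T\int_0^T\Big\|\sum_{n\le L}n^{-it}v_n\Big\|^2dt
\lesssim\frac LT\int_\R\Big\|\sum_{n\le L}n^{-it}v_n\Big\|^2\,\Phi(t/L)\frac{dt}L
=\frac LT\sum_{n\le L}\|v_n\|^2 .\qedhere
\]
\end{proof}

To bound $\mu_T$ we need only Euler's summation formula \cite[Theorem 1.12]{MV}. For an integer $L\ge1$ and $\Re s>0$, $s\neq1$, it reads
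\begin{equation}\label{eq:euler}
\zeta(s)=\sum_{n\le L}n^{-s}+\frac{L^{1-s}}{s-1}-s\int_L^\infty\{u\}u^{-s-1}du,
\end{equation}
where $\{u\}$ is the fractional part of $u$. In particular $|\zeta(1/2+iy)|\lesssim1+|y|$. By \eqref{eq:basic} and dominated convergence, $\mu_T$ is thus a continuous $H$-valued function of $\omega$.

\begin{proposition}\label{pr:approx}
For all $T\ge M\ge3$,
\[
\E\Big\|\mu_T-\sum_{n\le M}n^{-i\omega T}e_n\Big\|^2\lesssim(\log M)^{1/2-\alpha}.
\]
\end{proposition}

\begin{proof}
Let $L\ge T$ be an integer, and write $t=\omega T$ and $s=1/2+ix+it$. By \eqref{eq:euler}, the difference to be estimated equals $D+P-R$, where
\[
D=\sum_{M<n\le L}n^{-it}e_n,\qquad P(x)=\frac{L^{1-s}}{s-1},\qquad R(x)=s\,r(x+t),
\]
and
\[
r(y):=\int_L^\infty\{u\}u^{-3/2-iy}du=\int_{\log L}^\infty\{e^v\}e^{-v/2}e^{-iyv}dv .
\]

Lemma \ref{le:mean} and \eqref{eq:tail} give $\E\|D\|^2\lesssim(L/T)(\log M)^{1-2\alpha}$.

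Next, $wP=L^{1/2-it}L^{-ix}h_t$ with $h_t(x)=w(x)/(-\frac12+ix+it)$. We have $|h_t(x)|^2+|h_t'(x)|^2\lesssim w(x)w(x+t)$, which is integrable over $(x,t)\in\R^2$. So by \eqref{eq:osc},
\[
\E\|P\|^2\lesssim\frac{L}{(\log2L)^{2\alpha}}\cdot\frac1T\int_0^T\|h_t\|_{W^{1,2}}^2\,dt\lesssim\frac LT(\log M)^{1-2\alpha}.
\]

Finally, Plancherel's theorem gives $\int_\R|r(y)|^2dy\le2\pi\int_{\log L}^\infty e^{-v}dv=2\pi/L$. For $0\le t\le T$ we have $|s|^2w(x)\lesssim T^2$. Hence by \eqref{eq:basic},
\[
\E\|R\|^2\lesssim\frac1T\int_0^T\!\!\int_\R T^2w(x)|r(x+t)|^2\,dx\,dt\lesssim\frac TL .
\]

The total is $\lesssim(L/T)(\log M)^{1-2\alpha}+T/L$. Choose $L=\lceil T(\log M)^{\alpha-1/2}\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}{\rm(i)}]
It remains to show that $\mu_T\to\zeta_\rand$ in law in $H$. Fix $M\ge3$. If the integers $m_p$, $p\le M$, are not all zero, then $a=\sum m_p\log p\ne0$, and so $\E e^{-ia\omega T}\to0$ as $T\to\infty$. By Weyl's criterion, $(p^{-i\omega T})_{p\le M}$ converges in law to $(X_p)_{p\le M}$. Consequently
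\[
\sum_{n\le M}n^{-i\omega T}e_n\stackrel d\longrightarrow\sum_{n\le M}X_ne_n\qquad\text{in }H .
\]
Let $F:H\to\R$ be bounded and $1$-Lipschitz. Proposition \ref{pr:approx} and Lemma \ref{le:series} now yield
\[
\limsup_{T\to\infty}\big|\E F(\mu_T)-\E F(\zeta_\rand)\big|\lesssim(\log M)^{1/4-\alpha/2}.
\]
Letting $M\to\infty$ completes the proof.
\end{proof}

\begin{remark}
Both approximations hold in mean square, and the finite sums are bounded for fixed $M$. The same argument therefore gives convergence in the quadratic Wasserstein distance on $H$, which is the form obtained in \cite[Section 2]{SW}.\hfill$\diamond$
\end{remark}

\section{A Brownian coupling for the Euler product: proof of Theorem \ref{th:gauss}}\label{se:gauss}

We construct the coupling, bound the partial sums of the coefficients $b_{p,k}$, and then sum by parts.

Let $B$ be a complex Brownian motion started at $0$ and normalized by $\E|B_t|^2=t$. Set
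\[
\tau_0:=0,\qquad\tau_n:=\inf\{t>\tau_{n-1}:|B_t-B_{\tau_{n-1}}|=1\}.
\]
With $p_n$ denoting the $n$th prime, define
\begin{equation}\label{eq:coupling}
X_{p_n}:=B_{\tau_n}-B_{\tau_{n-1}},\qquad Z_{p_n,1}:=B_n-B_{n-1}.
\end{equation}
The Gaussians $Z_{p,k}$ with $k\ge2$ are taken independent of $B$.

If $\tau_1>m$, the first $m$ unit-time increments of $B$ all have modulus below $2$. Hence $\Prob(\tau_1>m)\le\Prob(|B_1|<2)^m$, and $\tau_1$ has an exponential tail. Optional stopping for $|B_t|^2-t$ gives $\E\tau_1=1$. By the strong Markov property, the differences $\tau_n-\tau_{n-1}$ are i.i.d., and so are the $X_p$. The latter are uniform on the unit circle by rotation invariance. Both families in \eqref{eq:coupling} thus have the required laws.

Say that a family $(Y_j)$ of complex random variables has \emph{uniform exponential moments} if $\sup_j\E e^{\lambda|Y_j|}<\infty$ for every $\lambda>0$. By Cauchy--Schwarz, the sum of two such families is again one, whatever their dependence. Since $|Y|\le2\max(|\Re Y|,|\Im Y|)$, the property follows once $\E e^{\lambda\Re Y_j}$ and $\E e^{\lambda\Im Y_j}$ are bounded in $j$ for each real $\lambda$.

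\begin{lemma}\label{le:skorokhod}
Let $S_n:=\sum_{j\le n}(X_{p_j}-Z_{p_j,1})=B_{\tau_n}-B_n$. The family $(n^{-1/4}S_n)_{n\ge1}$ has uniform exponential moments.
\end{lemma}

\begin{proof}
Recall that if $Y$ is a real continuous local martingale with $Y_0=0$ and $\theta\in\R$, then $\exp(\theta Y_t-\frac12\theta^2\langle Y\rangle_t)$ is a non-negative local martingale, so its limit has expectation at most $1$ \cite[Chapter IV, \S3]{RY}. The martingale
\[
\Re(B_{t\wedge\tau_n}-B_{t\wedge n})=\int_0^t\big(\mathbf 1_{\{u\le\tau_n\}}-\mathbf 1_{\{u\le n\}}\big)\,d(\Re B_u)
\]
has final value $\Re S_n$ and total quadratic variation $|\tau_n-n|/2$. Therefore $\E\exp(2\theta\,\Re S_n-\theta^2|\tau_n-n|)\le1$, and Cauchy--Schwarz gives
\[
\big(\E e^{\theta\Re S_n}\big)^2\le\E e^{\theta^2|\tau_n-n|}\le\varphi(\theta^2)^n+\varphi(-\theta^2)^n,
\qquad\varphi(v):=\E e^{v(\tau_1-1)}.
\]
As $\tau_1-1$ is centered and has an exponential tail, $\varphi(v)=1+O(v^2)$ near $v=0$. Fix $\lambda\in\R$ and take $\theta=\lambda n^{-1/4}$. For $n\ge n_0(\lambda)$ the right-hand side is at most $2(1+O(\lambda^4/n))^n$, which is bounded in $n$. The finitely many smaller $n$ are covered by $|S_n|\le n+|B_n|$. The imaginary part is treated in the same way.
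\end{proof}

We now include the prime powers. For $u\ge1$ and $1\le N\le\infty$ put
\[
A_N(u):=\sum_{p\le N}\ \sum_{k\ge1:\,p^k\le u}b_{p,k},\qquad A:=A_\infty .
\]

\begin{lemma}\label{le:sums}
The family $(u^{-1/4}A_N(u))_{u,N}$ has uniform exponential moments.
\end{lemma}

\begin{proof}
The terms with $k=1$ add up to $S_n$ for some $0\le n\le u$, so Lemma \ref{le:skorokhod} applies to them. Let $V$ be the sum of the remaining terms, and let $m_p$ be the number of $k\ge2$ with $p^k\le u$. Counting squares and higher powers separately, we get
\[
Q:=\sum_pm_p\le u^{1/2}+u^{1/3}\log_2u\lesssim u^{1/2}.
\]
The variables $\sum_{k=2}^{m_p+1}X_p^k/k$ are independent and centered. They are bounded by $\sqrt{m_p}$, by Cauchy--Schwarz and $\sum_{k\ge2}k^{-2}<1$. The Gaussian terms of $V$ are independent of them and have total variance at most $Q$. Hoeffding's lemma \cite{Hoeffding} states that $\E e^{\theta Y}\le e^{\theta^2a^2/2}$ for a real centered $Y$ with $|Y|\le a$. It follows that $\E e^{\theta\Re V}\le e^{\theta^2Q}$ for real $\theta$, and likewise for $\Im V$. Take $\theta=\lambda u^{-1/4}$.
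\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gauss}]
For finite $N$, the series \eqref{eq:EN} almost surely converges absolutely throughout $\Re s>0$. Inserting $p^{-ks}=s\int_{p^k}^\infty u^{-s-1}du$, we obtain
\[
\Err_N(s)=s\int_1^\infty A_N(u)u^{-s-1}du .
\]
Accordingly, we define
\[
\Err(s):=s\int_1^\infty A(u)u^{-s-1}du,\qquad
J_\delta:=\int_1^\infty\frac{|A(u)|}{u^{1/4}}\,\frac{\delta\,du}{u^{1+\delta}}\quad(\delta>0).
\]
Since $\delta u^{-1-\delta}du$ is a probability measure on $[1,\infty)$, Jensen's inequality and Lemma \ref{le:sums} give
\[
\E e^{\lambda J_\delta}\le\sup_{u\ge1}\E\exp\big(\lambda u^{-1/4}|A(u)|\big)<\infty\qquad\text{for all }\lambda>0 .
\]
In particular, almost surely $J_{1/m}<\infty$ for every $m\in\N$, and then $\Err$ is well defined and analytic for $\Re s>1/4$.

Given $K$, choose $\delta>0$ with $K\subset\{\Re s\ge1/4+\delta\}$. Then $\sup_K|\Err|\lesssim_KJ_\delta$, which proves the exponential moment bound. Moreover $A_N(u)=A(u)$ for $u\le N$, so by Lemma \ref{le:sums} again,
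\[
\E\sup_K|\Err_N-\Err|\lesssim_K\int_N^\infty\frac{\E|A_N(u)|+\E|A(u)|}{u^{5/4+\delta}}\,du\lesssim_KN^{-\delta}.\qedhere
\]
\end{proof}

\section{Identifying the multiplicative chaos: proof of Theorem \ref{th:main}(ii)}\label{se:chaos}

We construct $\G$ and $\nu$ by means of Lemma \ref{le:series}, and then pass to the limit in the identity $\zeta_{N,\rand}=e^{\Err_N}e^{G_N}$.

\begin{lemma}\label{le:chaos}
The sequences $\G_N$ and $e^{\G_N}$ converge in $L^2(\Omega;H)$. The limit $\G$ of the first is a centered Gaussian field satisfying \eqref{eq:cov}.
\end{lemma}

\begin{proof}
By Lemma \ref{le:series}, $\G_N$ converges to the centered Gaussian field $\G=\sum_{p,k}k^{-1/2}Z_{p,k}e_{p^k}$. For $\phi,\psi\in C_c^\infty(\R)$ we have $\E\G(\phi)\G(\psi)=0$, and
\begin{align*}
\E\G(\phi)\overline{\G(\psi)}
&=\lim_{\varepsilon\to0^+}\sum_{p,k}\frac{p^{-k\varepsilon}}k\,e_{p^k}(\phi)\overline{e_{p^k}(\psi)}\\
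&=\lim_{\varepsilon\to0^+}\int_{\R^2}\phi(x)\overline{\psi(y)}\,\log\zeta(1+\varepsilon+i(x-y))\,dx\,dy .
\end{align*}
Because $\zeta$ is meromorphic, $\log\zeta$ has at worst isolated logarithmic singularities on the line $\Re s=1$. Dominated convergence now gives \eqref{eq:cov}.

For the exponential, expand each local factor as a power series:
\[
F_p(z):=\exp\Big(\sum_{k\ge1}\frac{Z_{p,k}}{\sqrt k}z^k\Big)=\sum_{j\ge0}c_{p,j}z^j,\qquad|z|<1 .
\]
Here $c_{p,0}=1$. The Gaussian identity $\E e^{aZ+b\overline Z}=e^{ab}$ yields
\[
\E F_p(z)\overline{F_p(z')}=\exp\Big(\sum_{k\ge1}\frac{(z\overline{z'})^k}k\Big)=\sum_{j\ge0}(z\overline{z'})^j .
\]
By Cauchy's formula on $|z|=|z'|=1/2$ and Fubini's theorem, the variables $(c_{p,j})_{j\ge0}$ are orthonormal. For $n=\prod_pp^{j_p}$ put $c_n:=\prod_pc_{p,j_p}$. Different primes contribute independent factors, so $(c_n)_{n\ge1}$ is orthonormal too. Almost surely, with uniform convergence in $x$,
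\[
e^{\G_N(x)}=\prod_{p\le N}F_p(p^{-1/2-ix})=\sum_{n\in\Lambda_N}c_ne_n(x).
\]
By Lemma \ref{le:series}, this converges in $L^2(\Omega;H)$ to $\nu=\sum_{n\ge1}c_ne_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}{\rm(ii)}]
Use the coupling of Theorem \ref{th:gauss}, and set
\[
g_N(x):=e^{\Err_N(1/2+ix)},\qquad g(x):=e^{\Err(1/2+ix)} .
\]
The function $g$ is smooth and has no zeros. Given $I$, let $K$ be the closed $1/8$-neighborhood of the segment $1/2+iI$. Cauchy's estimates for $e^{\pm\Err}$ give
\[
\exp\big(-\sup_K|\Err|\big)\le\|g^{\pm1}\|_{C^\ell(I)}\lesssim_\ell\exp\big(\sup_K|\Err|\big).
\]
By Theorem \ref{th:gauss}, these norms have finite moments of every real order.

Choose a subsequence of $N$ along which, almost surely, $\zeta_{N,\rand}\to\zeta_\rand$ and $e^{\G_N}\to\nu$ in $H$, and $\Err_N\to\Err$ locally uniformly in $\{\Re s>1/4\}$. On this event, let $\phi\in C_c^\infty(\R)$ be arbitrary. By Cauchy's estimates, $g_N\phi/w\to g\phi/w$ in $C_c^\infty(\R)$, and hence in $W^{\alpha,2}(\R)$. So \eqref{eq:basic} allows us to pass to the limit in
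\[
\int_\R\zeta_{N,\rand}(1/2+ix)\phi(x)\,dx=\int_\R e^{\G_N(x)}g_N(x)\phi(x)\,dx .
\]
We obtain $\zeta_\rand(\phi)=\nu(g\phi)$ for all $\phi$ simultaneously. That is, $\zeta_\rand=g\nu$ almost surely.
\end{proof}

\begin{remark}
The sequences $\zeta_{N,\rand}(1/2+i\,\cdot)$ and $e^{\G_N}$ are $L^2$-bounded martingales in a Hilbert space, so they also converge almost surely. This is how the limits are defined in \cite{SW}. The Gaussian field constructed there contains only the terms with $k=1$, and its covariance agrees with \eqref{eq:cov} up to a smooth function. We included the prime powers in order to get \eqref{eq:cov} exactly. To obtain the factorization for the smaller field, set $Z_{p,k}=0$ for $k\ge2$. Section \ref{se:gauss} is unaffected, and the coefficients $c_{p,j}=Z_{p,1}^j/j!$ are orthogonal with $\E|c_{p,j}|^2=1/j!\le1$, so Lemma \ref{le:series} still applies.\hfill$\diamond$
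\end{remark}

\end{document}
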